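\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\flip}{2\leftrightarrow2}
\DeclareMathOperator{\tb}{tb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{From hexagons to Legendrian knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A plane curve whose crossings are all alternating triple points lifts
  to a Legendrian knot. The knot is unchanged by the $\flip$ move, the
  analogue of the domino flip. In 2004, D.~Thurston asked whether this
  move connects any two diagrams of the same knot. We show that it does
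  not. It fails for almost every diagram, and there are hyperbolic knots
  with exponentially many inequivalent diagrams. For links, no finite
  list of local moves is enough. We also show that a knot with such a
  diagram never lies in a ball.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A rhombus tiling is dual to a wiring diagram in which two wires cross at
most once. Two such diagrams with the same permutation are related by
Reidemeister~III moves. If wires may cross repeatedly, the permutation
is too coarse an invariant, but there is a complete one in three
dimensions: lift the diagram to a positive braid. By a theorem of
Garside~\cite{Garside}, two wiring diagrams give isotopic braids exactly
when they are related by Reidemeister~III moves.

D.~Thurston~\cite{Thurston} developed the first half of this story for
domino tilings and, more generally, tilings by hexagons. Their duals are
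diagrams of curves meeting in triples. He proved that in a disk, any two
diagrams with the same pairing of endpoints and the least possible
number of triple points are related by one local move. He also proposed
a second half, in which Legendrian knots take the place of braids. That
proposal is the subject of this paper.

\begin{definition}
  A \emph{triple diagram} is a finite collection of oriented closed
  curves, or \emph{strands}, smoothly immersed in the plane so that
  \begin{itemize}
  \item every multiple point is a transverse triple point;
  \item the strands orient the boundary of each complementary region
    consistently; and
  \item the unbounded region lies to the right of the strands that
    bound it.
  \end{itemize}
  We identify diagrams that differ by an isotopy of the plane.
\end{definition}

The last condition is a normalization. The other possibility is obtained
by reversing all strands, and the move below never passes from one to
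the other.

A \emph{bigon} is a disk region with two corners, at different triple
points. A neighborhood of a bigon contains four arcs. There is one other
way to join their eight endpoints, in the same pairs, with two triple
points, and the \emph{$\flip$ move} exchanges the two pictures. The new
picture again has a bigon at its center.

\begin{definition}
  The \emph{lift} of a triple diagram is the link in $V=\RR^2\times S^1$
  obtained by recording the tangent direction $\theta$ at each point.
  It is Legendrian for the contact form $\sin\theta\,dx-\cos\theta\,dy$.
\end{definition}

A $\flip$ move changes the lift by a Legendrian isotopy. Thurston asked
two questions \cite[Section~5.1]{Thurston}. The first is which
Legendrian knots are lifts of triple diagrams. The second is whether
$\flip$ moves connect all the triple diagrams of a given Legendrian
knot, as Garside's theorem would suggest. We answer the second question
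in the negative.

\begin{theorem}\label{thm:hyperbolic}
  For every $m\ge0$ there is a Legendrian knot in $V$, with hyperbolic
  complement, that has $2^m$ triple diagrams with $20m+35$ triple points
  each, no two of which are related by $\flip$ moves.
\end{theorem}

The proof occupies Sections~\ref{sec:isotopies}--\ref{sec:hyperbolic}.
Exponential growth is the most one can have, since the total number of
connected diagrams with $N$ triple points is exponential in~$N$.

If we allow composite knots, this failure is the typical behavior.

\begin{theorem}\label{thm:generic}
  Among the triple diagrams with one strand and $N$ triple points,
  consider those that are related by $\flip$ moves to every other triple
  diagram of the same Legendrian knot. Their proportion tends to zero
  exponentially in~$N$.
\end{theorem}

This is proved in Section~\ref{sec:confining}. One might hope to repair
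the statement by adding a few more moves.

\begin{definition}
  Two triple diagrams differ by a \emph{local move of size $s$} if there
  is a disk $B\subset\RR^2$, containing at most $s$ triple points of
  each, such that their lifts are related by a Legendrian isotopy
  supported in $B\times S^1$.
\end{definition}

The $\flip$ move has size~$2$. The isotopy in the definition is
arbitrary, and in particular may pass through fronts with cusps.

\begin{theorem}\label{thm:nonlocal}
  For every $s$ there are two triple diagrams of the same Legendrian
  link that are not related by any sequence of local moves of size~$s$.
\end{theorem}

The proof uses a new obstruction for Thurston's first question. To state
it, shrink the plane to the open unit disk, so that $V$ becomes a subset
of $S^3=\partial(D^2\times D^2)$. A knot in $V$ then has a smooth slice
genus $g_4$.

\begin{theorem}\label{thm:ball}
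  Let $\Lambda$ be the lift of a triple diagram with one strand, $N$
  triple points and rotation number~$\rho$. Then
  $N=2g_4(\Lambda)+\rho-1$, and $\Lambda$ is not contained in any ball
  in~$V$.
\end{theorem}

The formula follows from known results. The new part is the last
assertion. It shows that no Legendrian knot from the standard contact
$\RR^3$, placed in a Darboux ball, has a triple diagram. Theorems
\ref{thm:nonlocal} and~\ref{thm:ball} are proved in
Section~\ref{sec:counting}.

Two things are left open. Theorem~\ref{thm:ball} gives only necessary
conditions, so it does not settle Thurston's first question. And our
proof of Theorem~\ref{thm:nonlocal} needs links with many components; we
do not know the corresponding statement for knots.

\subsection*{History}
Triple diagrams are closely related to Postnikov's plabic
graphs~\cite{Postnikov}. The minimal ones are well understood: for
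instance, Balitskiy and Wellman~\cite{BW} proved Thurston's conjecture
on the relations among $\flip$ moves. Galashin and George~\cite{GG}
classified a larger family, the move-reduced graphs, on the torus.

The study of plane curves through their lifts goes back to
Arnol'd~\cite{Arnold}. Shende, Treumann, Williams and Zaslow~\cite{STWZ}
constructed Lagrangian fillings from plabic graphs and related the
reduced case to Thurston's theorem; see also \cite{CasalsLi}. The
underlying smooth links appear in \cite{Kawamura,FPST,GL}. Fomin,
Pylyavskyy, Shustin and Thurston~\cite{FPST} compare isotopy of links
with move equivalence for graphs that come from plane curve
singularities. Our examples are not of that kind.

Several of our tools are borrowed. The upward drawings of
Section~\ref{sec:isotopies} are a form of the acyclic orientations in
\cite{Postnikov,FPST}. Sliding a small summand along a knot is
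classical. The counting in Theorem~\ref{thm:generic} is the pattern
argument used for planar maps in \cite{BGR} and for knot diagrams
in~\cite{Chapman}. The two ways of resolving a triple point, which we
compare in Theorem~\ref{thm:ball}, underlie the up and down operations
of~\cite{BW}.

\section{Generating isotopies}
\label{sec:isotopies}

Call a regular homotopy of plane curves \emph{safe} if two branches
never pass through the same point in the same direction. A safe homotopy
lifts to a Legendrian isotopy. All the isotopies we construct are of
this type.

We describe diagrams by graphs. Let $G$ be a connected plane bipartite
graph, possibly with leaves and multiple edges. Thicken the vertices to
disks and the edges to half-twisted bands. The boundary is a system of
curves $C(G)$ with one crossing on each edge. Orient it counterclockwise
around the white disks and clockwise around the black ones. Smoothing
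the crossings shows that its total rotation number is
\begin{equation}\label{eq:rotation}
  \rho=\#\{\text{white vertices}\}-\#\{\text{black vertices}\}.
\end{equation}

Suppose all black vertices are trivalent. Then each black disk is a
triangle, and shrinking these triangles to points is a safe homotopy
from $C(G)$ to a triple diagram $D(G)$. Every connected triple diagram
arises in this way: put a black vertex at each triple point and a white
vertex in each counterclockwise region. The regions of $D(G)$ correspond
to the white vertices and the faces of $G$. The region of a white vertex
has one corner for each incident edge. The region of a face has one
corner for each visit of its boundary to a black vertex. The edges of
$D(G)$ correspond to the \emph{gaps} between consecutive edges at the
white vertices.

\begin{definition}
  A \emph{gadget} is a connected plane bipartite graph, drawn with every
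  edge strictly monotone in height, such that
  \begin{itemize}
  \item the lowest vertex, called the \emph{foot}, is white;
  \item every other white vertex has exactly one edge going down; and
  \item every black vertex has exactly one edge going up, except that
    the highest vertex may be black. In that case it is called the
    \emph{head}.
  \end{itemize}
  An edge is \emph{negative} if its lower end is black, and
  \emph{positive} otherwise.
\end{definition}

Flatten the disk of the foot to a lower half-plane, and the disk of the
head, if there is one, to an upper half-plane. Then $C(G)$ becomes the
\emph{gadget curve}. Outside a rectangle $Q$ it consists of one or two
horizontal lines running west.

\begin{lemma}\label{lem:east}
  A gadget curve can be drawn so that it never points due east. Its lift
  over $Q$ is then a tangle in $Q\times(0,2\pi)$. With $\theta$ as the
  height function, the signed Tait graph of this tangle is the gadget.
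\end{lemma}

\begin{proof}
  Make the bands thin, so that along each edge one strand climbs and the
  other descends. At a vertex, a strand passing between an upward edge
  and a downward edge can be kept monotone. The remaining turns each
  need one horizontal tangent. They occur between two upward edges at a
  white vertex, on top of a white leaf, between two downward edges at a
  black vertex, and underneath a black leaf. In each case there is a
  white disk directly below the strand or a black disk directly above
  it, so the strand points west.

  At each crossing the descending strand has $\theta\in(\pi,2\pi)$, so
  it passes over the climbing strand. The climbing strand crosses the
  band from right to left on a positive edge, and from left to right on
  a negative edge. So the two kinds of edges give half-twists of
  opposite signs.
\end{proof}

A gadget without a head can be \emph{attached} to a graph $G$ in any
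gap, by identifying its foot with the white vertex there.

\begin{lemma}\label{lem:slide}
  Attaching the same headless gadget in two gaps that lie on the same
  strand of $C(G)$ gives curves with Legendrian isotopic lifts.
\end{lemma}

\begin{proof}
  Attaching the gadget splices a small copy of its curve into the
  strand. Between crossings we can move this copy by an isotopy of the
  plane, so it is enough to get it past one crossing. By compactness,
  the gadget curve avoids all directions within some $\epsilon>0$ of
  east. Arrange by an isotopy of the plane that, near the crossing, our
  strand runs due west and the other strand is straight, with direction
  within $\epsilon$ of east. This is possible for either sign of the
  crossing. A sufficiently small scaled copy of the gadget curve now
  slides safely through.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.5, font=\small,
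  wh/.style={circle,draw,fill=white,inner sep=1.7pt},
  bl/.style={circle,fill,inner sep=1.7pt}]
  \node[wh,label=below:$w$] (w) at (.5,0) {};
  \node[bl,label=left:$b_1$] (b1) at (-1,1) {};
  \node[wh,label=left:$z_1$] (z1) at (-1,2) {};
  \node[bl,label=left:$b_2$] (b2) at (0,3) {};
  \node[wh,label=left:$z_2$] (z2) at (0,4) {};
  \node[bl,label=left:$b_3$] (b3) at (0,5) {};
  \node[wh,label=left:$z_3$] (z3) at (0,6) {};
  \node[bl,label=right:$b_4$] (b4) at (1.5,7) {};
  \node[wh,label=right:$z_4$] (z4) at (1.5,8) {};
  \node[bl,label=left:$b$] (b) at (0,9) {};
  \draw (w) to[bend left=22] (b1) (w) to[bend right=22] (b1);
  \draw (b1)--(z1)--(b2)--(z2) (w)--(b2) (w)--(b4);
  \draw (z2) to[bend left=45] (b3) (z2) to[bend right=45] (b3);
  \draw (b3)--(z3)--(b4)--(z4) (z3)--(b);
  \begin{scope}[shift={(4.5,2.5)}]
    \draw (0,0)--(8,0) (0,4)--(8,4);
    \draw (2,0)--(2,4) (4,0)--(4,4) (6,0)--(6,4);
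    \foreach \x/\y in {0/4,4/4,8/4,2/0,6/0} \node[wh] at (\x,\y) {};
    \foreach \x/\y in {2/4,6/4,4/0} \node[bl] at (\x,\y) {};
    \node[draw,fill=white] at (2,2) {$T$};
    \node[draw,fill=white] at (4,2) {$S$};
    \node[draw,fill=white] at (6,2) {$T$};
  \end{scope}
  \begin{scope}[shift={(19,.5)}]
    \draw (0,4) circle (4);
    \node[wh] (o) at (0,0) {};
    \node[bl] (t) at (0,8) {};
    \draw (o)--(t);
    \foreach \a in {68,112} {
      \node[bl] (p) at (\a:1.6) {}; \node[wh] (q) at (\a:2.8) {};
      \node[bl] (r) at (\a:4.2) {}; \node[wh] (s) at (\a:5.4) {};
      \draw (o) to[bend left=15] (p) (o) to[bend right=15] (p);
      \draw (q) to[bend left=25] (r) (q) to[bend right=25] (r);
      \draw (p)--(q) (r)--(s);
    }
  \end{scope}
\end{tikzpicture}
\caption{The gadget $T$, the fence $G(TST)$, and the graph $\Theta$ with
  a chain of length~$2$ attached in each bounded face.}
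\label{fig:graphs}
\end{figure}

For hyperbolic knots we need a gadget with a head. Let $T$ be the gadget
on the left of Figure~\ref{fig:graphs}, with foot $w$ and head $b$. Its
negative edges are $b_iz_i$ for $i=1,\dots,4$. Its positive edges are
\[
wb_1\text{ (twice)},\quad z_1b_2,\quad wb_2,\quad
z_2b_3\text{ (twice)},\quad z_3b_4,\quad wb_4,\quad z_3b.
\]
Let $S$ be $T$ rotated by $180$ degrees.

Given a word $u$ of length $n$ in the letters $T$ and $S$, we build a
\emph{fence} $G(u)$. Draw two horizontal segments, the \emph{wires}, and
place copies of $T$ and $S$ between them from left to right as $u$
prescribes. Each $T$ has its head on the upper wire and its foot on the
lower wire, and each $S$ the reverse. The heads cut the wires into
intervals. Replace each interval, together with any feet on it, by one
white vertex, joined to the heads at its ends. All black vertices are
trivalent, so we get a triple diagram $D(u)=D(G(u))$ with $5n$ triple
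points.

\begin{lemma}\label{lem:shuffle}
  The Legendrian isotopy class of the lift of $D(u)$ depends only on the
  number of times each letter occurs in~$u$.
\end{lemma}

\begin{proof}
  Let $O$ be a counterclockwise oval made of two semicircles and two
  horizontal sides, at heights $1$ and $-2$, over $0\le x\le n+1$. Let
  $O'$ be its translate by one unit upward. The upper halves of $O$ and
  $O'$ run west and are the graphs of functions $\alpha<\alpha'$. The
  lower halves run east and are the graphs of functions $\beta<\beta'$.
  If the $i$th letter of $u$ is $T$, splice the curve of $T$ between
  $\alpha$ and $\alpha'$, in a narrow column around $x=i$. If it is $S$,
  splice the curve of $S$ between $\beta$ and $\beta'$. Call the result
  $C_0(u)$. The two kinds of gadgets lie in disjoint horizontal strips.
  So, up to isotopy of the plane, $C_0(u)$ depends only on the number of
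  each letter.

  Now change the four functions so that $\alpha<\beta'$ everywhere, and
  \begin{alignat*}{2}
  \beta&<\alpha<\beta'<\alpha' &\qquad&\text{away from the columns},\\
  \beta&<\alpha<\alpha'<\beta' &&\text{in the columns of $T$},\\
  \alpha&<\beta<\beta'<\alpha' &&\text{in the columns of $S$},
  \end{alignat*}
  with one crossing on each side of each column. In each column keep the
  gadget fixed and the other two arcs horizontal. The ovals have become
  the two wires, and the new curve is $C(G(u))$.

  Linear interpolation between the old and new functions is safe. The
  inequalities $\alpha<\alpha'$ and $\beta<\beta'$ persist, so two arcs
  running the same way never meet outside the gadgets. In a column, the
  two horizontal arcs point in the direction that the gadget curve
  omits.
\end{proof}

\section{Confining moves}
\label{sec:confining}

A $\flip$ move needs a bigon. We will tell diagrams apart by showing
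that bigons can appear only in certain places.

\begin{definition}
  A \emph{box} in a triple diagram is a closed disk, with boundary
  transverse to the strands, whose intersection with the diagram is
  connected and contains a triple point. A \emph{sector} of the box is a
  component of the complement of the diagram in the box that meets its
  boundary. A family of disjoint boxes is \emph{stiff} if it contains
  all triple points, and every bounded region not contained in a box
  either
  \begin{itemize}
  \item contains at least three sectors, or
  \item has just one corner, which lies in a box with just one triple
    point.
  \end{itemize}
\end{definition}

\begin{lemma}\label{lem:boxes}
  Let $D$ have a stiff family of boxes, and let $D'$ be obtained from
  $D$ by $\flip$ moves. Then, after an isotopy, $D'$ agrees with $D$
  outside the boxes and has the same number of triple points in each
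  box. Every bigon of $D'$ lies in a box.
\end{lemma}

\begin{proof}
  Since the diagram is connected inside a box, each sector meets the
  boundary of the box in one arc and has at least one corner. So a
  region containing three sectors is not a bigon, and stiffness puts
  every bigon in a box. A move at such a bigon takes place inside that
  box. It preserves connectedness and the number of triple points there,
  and hence also the number of sectors in each region that leaves the
  box. The family is therefore still stiff after the move, and we
  conclude by induction.
\end{proof}

\begin{proposition}\label{prop:distinct}
  Consider the $2^m$ words
  \begin{equation}\label{eq:words}
  u=TTTS\;x_1\cdots x_m\;TSS,\qquad x_i\in\{TSTS,\ TTSS\}.
  \end{equation}
  No two of the diagrams $D(u)$ are related by $\flip$ moves.
\end{proposition}

\begin{proof}
  We take three kinds of boxes.
  \begin{itemize}
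  \item In each gadget, one box contains $b_1$ and $b_2$, the white
    bigon $z_1$, the face between the two edges $wb_1$, and the face
    $wb_1z_1b_2$. Four strand ends leave this box.
  \item In each gadget, $b_3$ and $b_4$ each have a small box of their
    own.
  \item For each \emph{run}, or maximal block of equal letters in $u$,
    one box contains the heads of the run and the white bigons between
    them. For the first and last runs it also contains the white leaf at
    the end of the wire.
  \end{itemize}
  We check that this family is stiff. The region $z_4$ and the face
  between the two edges $z_2b_3$ have one corner each, at $b_4$ and
  $b_3$ respectively. The region $z_2$ has sectors at $b_2,b_3,b_3$, the
  region $z_3$ has sectors at $b_3,b_4,b$, and the face
  $wb_2z_2b_3z_3b_4$ has sectors at $b_2,b_3,b_4$. The face on one side
  of a gadget has sectors at $b_2,b_3,b$, and the face on the other side
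  has sectors at $b_4,b_4,b$. Finally, a white vertex on a wire whose
  region is not inside a box carries a foot. It has sectors at $b_2$ and
  $b_4$ of that gadget, and at a head on its own wire.

  Join two triple points if they are the corners of a bigon, and call
  the resulting connected components \emph{clusters}. In $D(u)$ each box
  holds exactly one cluster. Suppose $D(v)$ is related to $D(u)$ by
  moves. By Lemma~\ref{lem:boxes}, each cluster of $D(v)$ lies in a box
  of $D(u)$, so $D(v)$ has at least as many clusters as $D(u)$. By
  symmetry the numbers are equal. Hence each box of $D(u)$ holds exactly
  one cluster of $D(v)$.

  Walk clockwise around the outside of the diagram. On arriving at a
  cluster from a different one, record its size if more than four edges
  join it to other clusters. The resulting cyclic sequence can be read
  from the picture outside the boxes and the number of triple points in
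  each box. So it is the same for $D(u)$ and $D(v)$.

  Clusters of the first two kinds have four edges to other clusters. The
  cluster of a run of length $k$ has $2k+4$, or $2k+2$ for the first and
  last runs, which have $k\ge2$. So the sequence lists the lengths of
  the runs of $T$ from left to right, and then those of the runs of $S$
  from right to left. It has exactly one entry equal to~$3$. After that
  entry comes $1,1$ for each $x_i=TSTS$ and $2$ for each $x_i=TTSS$, in
  order. Thus $u=v$.
\end{proof}

We turn to typical diagrams. Let $K$ be the headless gadget formed by
the vertices $w,b_1,z_1,b_2,z_2$ of $T$. Attaching $K$ replaces part of
an edge by a single arc with two triple points. A \emph{bead} is a box
whose contents are related to this arc by $\flip$ moves inside the box.
A \emph{string} of length $\ell$ is a sequence of $\ell$ disjoint beads
that follow one another along a strand, with no triple point between
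them.

\begin{lemma}\label{lem:string}
  For $\ell\ge3$, the existence of a string of length $\ell$ is
  preserved by $\flip$ moves.
\end{lemma}

\begin{proof}
  The two regions alongside the string have at least three corners, so
  neither is a bigon. Any other region with a corner in one of the beads
  lies inside that bead. So each move takes place either inside a bead
  or away from the string.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
  Let $X$ be the arc with one triple point obtained by attaching, in a
  gap, an edge to a black vertex that carries two white leaves. Let $P$
  be the arc $X\,K\,X\,K\,K\,K$, which has $10$ triple points.

  Suppose a diagram $D$ with one strand contains $P$. Choose a longest
  string in $D$. Its length $\ell$ is at least~$3$. The two triple
  points of any bead are the corners of a bigon, and the only bigons
  with a corner in $P$ are those inside the copies of $K$. So the two
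  triple points $X$ lie in no bead, and the copy of $K$ between them is
  disjoint from our string. By Lemma~\ref{lem:slide}, we may move this
  copy to the front of the string without changing the Legendrian knot.
  The new diagram has a string of length $\ell+1$. By
  Lemma~\ref{lem:string}, it is not related to $D$ by $\flip$ moves.

  It remains to see that diagrams avoiding $P$ are exponentially rare.
  Let $a_N$ count the diagrams with one strand and $N$ triple points,
  rooted at an edge of the unbounded region. Let $a_N^0$ count those
  that avoid $P$. Rooting changes either count by a factor of at most
  $3N$, the number of edges. Cutting two diagrams at their roots and
  joining them shows that $a_{M+N}\ge a_Ma_N$. Also $a_N$ is bounded by
  an exponential, as the number of rooted planar maps
  is~\cite{Tutte}. So $a_N^{1/N}$ has a finite limit $\mu$, and
  $a_N\le\mu^N$.

  Take a rooted diagram avoiding $P$, and insert $P$ into
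  $j=\lfloor\epsilon N\rfloor$ edges other than the root. Each copy of
  $P$ in the result contains one of the $10j$ new triple points. A given
  triple point lies in at most $60$ copies, since a copy is determined
  by the position of one of its $60$ half-edges. So each result arises
  in at most $2^{600j}$ ways, and
  \[
  a_N^0\,\epsilon^{-j}\le a_N^0\binom{3N-1}{j}\le2^{600j}\mu^{N+10j}.
  \]
  For small fixed $\epsilon$ this gives $a_N^0\le2^{-j}\mu^N$, while
  $a_N=\mu^{N}e^{-o(N)}$.
\end{proof}

\section{Hyperbolic knots}
\label{sec:hyperbolic}

We now identify the lift of $D(u)$. Recall that a link is
\emph{arborescent} if it is built from rational tangles by tangle sums,
rotations and closure. In particular this holds if it has a diagram
whose Tait graph is series-parallel. We use the following theorem of
Bonahon and Siebenmann, proved by Futer and Gu\'eritaud~\cite{FG}.

\begin{theorem}\label{thm:BS}
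  A prime, non-split arborescent link in $S^3$ is hyperbolic unless
  \begin{enumerate}
  \item it is the boundary of a single unknotted band;
  \item it has two isotopic components, each bounding a disk that meets
    the rest of the link twice; or
  \item up to reflection, it is a pretzel link $P(p,q,r,-1)$ with
    $p,q,r\ge2$ and $1/p+1/q+1/r\ge1$.
  \end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:hyperbolic}
  If $u$ has odd length $n\ge3$, the lift of $D(u)$ is a knot with
  hyperbolic complement in~$V$.
\end{proposition}

\begin{proof}
  We work with the lift $\Lambda$ of the curve $C_0(u)$ from
  Lemma~\ref{lem:shuffle}.
  \begin{description}
  \item[Step 1. Find a diagram] Join each point of the lift of $O$ to
    the corresponding point of the lift of $O'$ by a segment in the
    $y$~direction. These segments sweep out an embedded annulus $A$,
    whose core is isotopic to the core of $V$. Identify $V$ with the
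    complement of an unknot $U\subset S^3$ in such a way that $A$ is a
    flat annulus and $U$ encircles it once. (In this proof only, the
    embedding of $V$ in $S^3$ is chosen to untwist $A$.)

    By Lemma~\ref{lem:east}, each gadget changes $\partial A$ inside a
    ball that meets $A$ in one rectangle. So $\Lambda$ has a diagram
    whose signed Tait graph consists of $n$ copies of $T$, connected in
    parallel between two terminals. Some copies have foot and head
    exchanged, which will not matter. To get a diagram of
    $\Lambda\cup U$, add one more parallel branch, made of a positive
    double edge and a negative double edge in series.

  \item[Step 2. Count the components] The way strands are connected is
    unchanged if we delete a leaf of the Tait graph, delete two parallel
    edges, or contract two edges in series. In $T$, delete both double
    edges and then delete leaves other than the terminals. This leaves
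    the path $wb_4z_3b$, which contracts to a single edge. So each
    gadget exchanges its two strands and contains no closed strand.
    Since $n$ is odd, $\Lambda$ is a knot.

  \item[Step 3. The link $\Lambda\cup U$ is prime and arborescent]
    Remove the leaf $z_4$ by a Reidemeister~I move. Give each edge
    resistance $\pm1$ according to its sign. The part of $T$ between $w$
    and $z_2$ is a rational tangle of resistance $-2/3$. The part
    between $z_2$ and $z_3$ is a rational tangle of resistance $-1/2$.
    We obtain $T$ by putting these in series, adding the path $wb_4z_3$
    of conductance $1/2$ in parallel, and adding one edge in series. So
    $\Lambda\cup U$ is arborescent.

    The double branched cover of this tangle is the union of a Seifert
    space over a disk, with exceptional fibers of orders $3$ and $2$,
    and a Seifert space over an annulus, with an exceptional fiber of
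    order~$2$. The cover of the branch for $U$ is a Seifert space over a
    disk with two exceptional fibers of order~$2$. The rest of the
    double branched cover of $\Lambda\cup U$ is a circle bundle over a
    sphere with $n+1$ holes. All these pieces are irreducible with
    incompressible boundary, so their union is irreducible. A split or
    composite link has a reducible double branched cover, because only
    the unknot has cover $S^3$ \cite{Waldhausen}. Thus $\Lambda\cup U$
    is prime and non-split.

  \item[Step 4. Exclude the exceptions] In a two-component link from the
    list in Theorem~\ref{thm:BS}, each component is an unknot or a
    $(2,k)$ torus knot. Such a knot has at most $9$ Fox $3$-colorings.
    In general the number of colorings is $3^d$, where $d$ is the
    nullity modulo~$3$ of the Laplacian of the signed Tait graph. So it
    is enough to show that $d\ge3$ for $\Lambda$. The function
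    \[
    \begin{array}{c|cccccccccc}
      &w&b_1&z_1&b_2&z_2&b_3&z_3&b_4&z_4&b\\\hline
      f&0&4&-4&4&-8&-2&-14&-7&-7&-9
    \end{array}
    \]
    is harmonic on $T$ except at $w$ and $b$, where its Laplacian takes
    the opposite values $\pm5$. Modulo~$3$ it is nonzero and vanishes at
    both terminals. Extend each of its $n$ copies by zero. One linear
    condition makes a combination of these copies harmonic everywhere.
    Adding the constant function gives $d\ge n\ge3$.\qedhere
  \end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
  Each word in \eqref{eq:words} has $2m+4$ letters $T$ and $2m+3$
  letters $S$, so $D(u)$ has $5(4m+7)$ triple points. The lifts are
  Legendrian isotopic by Lemma~\ref{lem:shuffle}, and are hyperbolic
  knots by Proposition~\ref{prop:hyperbolic}. The diagrams are
  inequivalent by Proposition~\ref{prop:distinct}.
\end{proof}

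\section{Counting triple points}
\label{sec:counting}

We return to the embedding $V\subset\partial(D^2\times D^2)$. After
rounding corners, it is a contact embedding in the standard $S^3$, so a
Legendrian link in $V$ has a Thurston--Bennequin number~$\tb$.

\begin{lemma}\label{lem:tb}
  If a connected triple diagram has $N$ triple points and total rotation
  number $\rho$, its lift has $\tb=N-\rho$. If the lift is a knot, then
  $2g_4=N-\rho+1$.
\end{lemma}

\begin{proof}
  Write the diagram as $D(G)$. By \cite[Section~4]{STWZ}, the lift of
  $C(G)$ bounds an oriented exact Lagrangian surface $L$ that retracts
  onto $G$. (Their conormal lift differs from ours by a quarter turn of
  the fibers.) For such a filling $\tb=-\chi(L)$, and for a knot $L$
  realizes the slice genus \cite{Chantraine}. The graph $G$ has $N$
  black vertices and $3N$ edges, and by \eqref{eq:rotation} it has
  $N+\rho$ white vertices. So $\chi(L)=\rho-N$.
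\end{proof}

A triple point can also be opened up in the opposite direction. This
gives a second surface, which we compare with the first.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
  The formula is Lemma~\ref{lem:tb}. Suppose $\Lambda$ lies in a ball.
  Then it is null-homologous in $V$, so $\rho=0$ and $g_4=(N+1)/2$. In
  particular $N\ge1$. The diagram has $2N+2$ regions. Of these, $N$ have
  winding number~$1$ and $N+2$ have winding number~$0$.

  Perturb each triple point to a small counterclockwise triangle, of
  winding number~$2$. Add a clockwise circle large enough to enclose the
  projection of the ball, and call its lift $U$. Inside the circle all
  winding numbers drop by one. Color the regions whose winding number is
  now $\pm1$. These are the $N$ triangles, $N+1$ other disks, and one
  annulus. At each of the $3N$ crossings, two opposite quadrants are
  colored.

  We build a surface $\Sigma\subset D^2\times D^2$ over the colored
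  regions. Near a crossing, straighten the strands, and let
  $\phi_1\le\phi\le\phi_2$ be the directions of the lines through the
  colored quadrants. Take the band
  \[
  (r,\phi)\longmapsto\bigl(re^{i\phi},v(\phi)\bigr),\qquad |r|<\delta,
  \]
  where $v$ runs along the chord between the unit tangent vectors of the
  two strands. Extend these bands by the graph of a vector field on the
  colored regions that equals the unit tangent vector on the strands and
  is shorter in the interior. Orient the pieces by the sign of the
  winding number. The result is a smooth oriented surface with boundary
  $\Lambda\cup U$. It is connected, since every edge of the triple
  diagram borders a colored region. Its Euler characteristic is
  $(2N+1)-3N=1-N$.

  The unknot $U$ misses the ball containing $\Lambda$, so it bounds a
  disk in $S^3\setminus\Lambda$. Cap off $\Sigma$ with this disk and
  push the disk inward. We get a surface for $\Lambda$ of Euler
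  characteristic $2-N$, and hence of genus $(N-1)/2<g_4$. This is a
  contradiction.
\end{proof}

For Theorem~\ref{thm:nonlocal} we use links that have no crossings to
spare. Let $\Theta$ be the graph with one white and one black vertex,
joined by three edges. The diagram $D(\Theta)$ has one triple point and
one strand, of rotation number~$0$. The \emph{chain} of length $m$ is
the headless gadget with white vertices $y_0,\dots,y_m$ and black
vertices $c_1,\dots,c_m$, in which $c_i$ has two edges down to $y_{i-1}$
and one edge up to $y_i$. Attaching a chain adds $m$ strands
$R_1,\dots,R_m$, where $R_i$ is a figure eight around $c_i$ and $y_i$.

Attach two chains of length $m$ to $\Theta$. Let $D_m$ be the diagram
with both chains in the unbounded face, and $D'_m$ the diagram with one
chain in each bounded face, as in Figure~\ref{fig:graphs}. By
Lemma~\ref{lem:slide} they represent the same Legendrian link
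$\Lambda_m$. List its components in the order
\begin{equation}\label{eq:components}
R_m,\dots,R_1,\ \gamma,\ R'_1,\dots,R'_m,
\end{equation}
where $\gamma$ comes from $\Theta$. All of them have rotation
number~$0$, so their linking numbers in $V$ are defined. Neighbors in
the list have linking number $\pm1$, since by Lemma~\ref{lem:east} the
two crossings between them have the same sign. On the other hand, two
components with disjoint projections have linking number~$0$. Indeed,
one of the projections lies in a disk $B$ that misses the other, and its
lift is null-homologous in $B\times S^1$. So the linking numbers
determine the list \eqref{eq:components} up to reversal.

\begin{lemma}\label{lem:tight}
  In every triple diagram of $\Lambda_m$, two different strands meet
  if and only if they are neighbors in \eqref{eq:components}.
\end{lemma}

\begin{proof}
  Neighbors are linked, so they meet, and the diagram is connected. By
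  Lemma~\ref{lem:tb} it has $2m+1$ triple points, as $D_m$ does. Count
  each triple point as three crossings, for a total of $6m+3$.

  Two closed curves cross an even number of times, so the $2m$ pairs of
  neighbors account for at least $4m$ crossings. A curve of rotation
  number~$0$ crosses itself an odd number of times. So the strands $R_i$
  and $R_i'$ account for at least $2m$ more. If $\gamma$ crossed itself
  only once it would be a figure eight. A figure eight can be drawn to
  omit a direction, so its lift lies in a ball. This contradicts
  Theorem~\ref{thm:ball} applied to $D(\Theta)$. Hence $\gamma$ crosses
  itself at least three times. We have accounted for all $6m+3$
  crossings, so there are no others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlocal}]
  Take $m=s+2$. In any triple diagram of $\Lambda_m$, put
  \[
  E=R_2\cup\dots\cup R_m,\qquad E'=R'_2\cup\dots\cup R'_m.
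  \]
  By Lemma~\ref{lem:tight}, these sets are connected and are disjoint
  from each other and from $\gamma$. Call the diagram \emph{free} if
  $\gamma$ is null-homotopic in $\RR^2\setminus\{p,p'\}$, where $p\in E$
  and $p'\in E'$. This does not depend on the choice of $p$ and $p'$,
  since each can be moved within its set without meeting $\gamma$ or the
  other.

  Consider a local move of size $s$ in a disk $B$. Each of the $s+1$
  strands of $E$ crosses itself, and these crossings are at different
  triple points. So we can choose $p$, and likewise $p'$, outside $B$.
  The move changes $\gamma$ by a homotopy supported in $B$. Therefore it
  preserves freeness.

  The diagram $D_m$ is free, because $\gamma$ lies in a disk that misses
  $p$ and $p'$. In $D'_m$, the plane minus $p$ and $p'$ retracts onto
  $\Theta$. With the edges of $\Theta$ suitably numbered, $\gamma$ is
  homotopic to the closed path $e_1e_2^{-1}e_3e_1^{-1}e_2e_3^{-1}$. This
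  path is cyclically reduced, so $D'_m$ is not free.
\end{proof}

\begin{remark}
  If we only want to defeat the $\flip$ move, and allow links, two
  triple points are enough. Attach one chain of length~$1$ to $\Theta$,
  either in the unbounded face or in a bounded face. The two diagrams
  are different and have isotopic lifts, and neither has a bigon.
\end{remark}

\section{Connections and future directions}
\label{sec:connections}

\subsection{Planar algebras}
Triple diagrams were introduced to study planar algebras generated by a
single $3$-box. Modulo diagrams with fewer triple points or loops, three
relations give a spanning set indexed by permutations~\cite{Thurston}.
One can instead identify triple diagrams in a disk when their lifts are
Legendrian isotopic relative to the boundary. This gives a planar
analogue of the positive braid monoid, generated by the triple point.
Theorem~\ref{thm:nonlocal} shows that no finite set of identities
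between diagrams presents it. The links in that proof are far from
prime.

\begin{question}
  Does Theorem~\ref{thm:nonlocal} hold for knots? Does it hold for
  hyperbolic knots?
\end{question}

\subsection{Positive braids}
Our isotopies move a piece of the curve that omits a tangent direction
and yet contains closed loops. Such a piece has inflection points. A
curve that always turns left lifts to a closed positive braid, and there
the analogy with Garside's theorem may survive.

\begin{question}
  Suppose two triple diagrams can be drawn so that their strands always
  turn left, and their lifts are Legendrian isotopic. Are they related
  by $\flip$ moves?
\end{question}

\subsection{Which knots occur}
Lagrangian fillability and the condition of not lying in a ball do not
together guarantee a triple diagram. Take the connected sum of the lift
of a counterclockwise circle with a nontrivial knot in a Darboux ball
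that bounds a Lagrangian disk, such as a suitable representative of the
mirror of $9_{46}$. The sum has $\rho=1$ and $g_4=0$. By
Theorem~\ref{thm:ball}, a triple diagram for it would have no triple
points and so would be a circle, which is impossible. A complete answer
to Thurston's first question will need further invariants.

\begin{thebibliography}{99}

\bibitem{Arnold}
V.~I. Arnol'd, \emph{Topological invariants of plane curves and
caustics}, University Lecture Series 5, Amer. Math. Soc., 1994.

\bibitem{BW}
A.~Balitskiy and J.~Wellman, \emph{Flip cycles in plabic graphs},
Selecta Math. \textbf{26} (2020), arXiv:1902.01530.

\bibitem{BGR}
E.~A. Bender, Z.-C. Gao, and L.~B. Richmond, \emph{Submaps of maps I:
General 0--1 laws}, J. Combin. Theory Ser.~B \textbf{55} (1992).

\bibitem{CasalsLi}
R.~Casals and W.~Li, \emph{Conjugate fillings and Legendrian weaves},
arXiv:2210.02039.

\bibitem{Chantraine}
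B.~Chantraine, \emph{Lagrangian concordance of Legendrian knots},
Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem{Chapman}
H.~Chapman, \emph{Asymptotic laws for random knot diagrams},
J. Phys.~A \textbf{50} (2017).

\bibitem{FPST}
S.~Fomin, P.~Pylyavskyy, E.~Shustin, and D.~Thurston,
\emph{Morsifications and mutations}, J. Lond. Math. Soc. \textbf{105}
(2022), arXiv:1711.10598.

\bibitem{FG}
D.~Futer and F.~Gu\'eritaud, \emph{Angled decompositions of arborescent
link complements}, Proc. Lond. Math. Soc. \textbf{98} (2009).

\bibitem{GG}
P.~Galashin and T.~George, \emph{Move-reduced graphs on a torus},
arXiv:2212.12962.

\bibitem{GL}
P.~Galashin and T.~Lam, \emph{Plabic links, quivers, and skein
relations}, arXiv:2208.01175.

\bibitem{Garside}
F.~A. Garside, \emph{The braid group and other groups}, Quart. J. Math.
Oxford \textbf{20} (1969).

\bibitem{Kawamura}
T.~Kawamura, \emph{Links associated with generic immersions of graphs},
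Algebr. Geom. Topol. \textbf{4} (2004).

\bibitem{Postnikov}
A.~Postnikov, \emph{Total positivity, Grassmannians, and networks},
arXiv:math/0609764.

\bibitem{STWZ}
V.~Shende, D.~Treumann, H.~Williams, and E.~Zaslow, \emph{Cluster
varieties from Legendrian knots}, Duke Math. J. \textbf{168} (2019),
arXiv:1512.08942.

\bibitem{Thurston}
D.~P. Thurston, \emph{From dominoes to hexagons}, arXiv:math/0405482.

\bibitem{Tutte}
W.~T. Tutte, \emph{A census of planar maps}, Canad. J. Math.
\textbf{15} (1963).

\bibitem{Waldhausen}
F.~Waldhausen, \emph{\"Uber Involutionen der 3-Sph\"are}, Topology
\textbf{8} (1969).

\end{thebibliography}
\end{document}
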